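\documentclass[11pt]{llncs}
\usepackage{amsmath,amssymb}
\usepackage[algoruled,linesnumbered,algo2e,vlined]{algorithm2e}
\usepackage{fullpage}
\newcommand{\Occ}{\mathit{Occ}}
\newcommand{\derive}{\mathit{val}}
\newcommand{\VarOcc}{\mathit{vOcc}}
\newcommand{\suffix}{\mathit{suf}}
\newcommand{\prefix}{\mathit{pre}}
\newcommand{\dup}{\mathit{dup}}
\newcommand{\cut}{\mathit{cut}}
\newcommand{\str}{\mathit{str}}
\newcommand{\gid}{\mathit{id}}
\newcommand{\blk}{\mathsf{block}}
\newcommand{\Write}{\mathsf{Write}}

\title{A short proof for fast $q$-gram mining on grammar-based compressed texts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle
\begin{abstract}
  We give a short proof of a theorem of Goto, Bannai, Inenaga and Takeda:
  if a string $T$ is given by a straight line program $\mathcal{T}$ with $n$
  rules, then the frequencies of all its $q$-grams can be found
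  deterministically in $O(\min\{qn,m\})$ time and space.
  Here $m=|T|-\dup(q,\mathcal{T})$, and $\dup(q,\mathcal{T})$ counts the
  $q$-gram occurrences that are due to the reuse of rules.
  Our algorithm is ordinary decompression with one change: when a variable is
  met again, only its first and last $q-1$ characters are copied from the
  earlier output. The result is a plain string of length at most $2m$, and
  the frequencies are read off its suffix array.
  The neighbor graph, the data structure for prefix decompression and the
  suffix tree of a trie, on which the original proof rests, are not needed.
\end{abstract}

\section{Introduction}
A repetitive text can be far longer than its compressed form, so it pays to
answer questions about the text without restoring all of it.
The usual model for such questions is the straight line program (SLP), a
grammar that builds one string from single characters by concatenation.
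One of the most basic questions, with uses in string mining and
classification, is how often each substring of length $q$, or $q$-gram, occurs.

Let $\mathcal{T}$ be an SLP with $n$ rules for a string $T$.
Inenaga and Bannai~\cite{IB09} showed how to find a most frequent $2$-gram of
$T$ in time polynomial in $n$.
Goto, Bannai, Inenaga and Takeda~\cite{GBIT11} computed all $q$-gram
frequencies in $O(qn)$ time, by extracting one short string from each rule.
These strings overlap in $T$, and for large $q$ their total length exceeds
$|T|$. The same authors~\cite{GBIT12} then obtained $O(m)$ time and space,
where $m=|T|-\dup(q,\mathcal{T})\leq\min\{qn,|T|\}$.
They record the overlaps in a neighbor graph on the variables and turn a
spanning tree of this graph into a trie of size $m$. The trie is filled in
using the prefix decompression structure of G\k{a}sieniec et
al.~\cite{GKPS05}, and processed with Shibuya's algorithm for the suffix tree
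of a trie~\cite{Shibuya03}.
For their experiments they avoided both tools by flattening the trie into a
string and decompressing prefixes naively, but they did not claim the $O(m)$
bound for that variant.
Bille, Cording and G{\o}rtz~\cite{BCG13} reached $O(m)$ expected time with a
left-to-right traversal of the SLP that skips redundant parts. Their space is
only $O(n+q)$ plus the number of distinct $q$-grams, an improvement that we do
not pursue. Their algorithm uses both of the tools above, as well as
fingerprints and a subgraph of the de Bruijn graph.

In this paper, we prove the deterministic bound of~\cite{GBIT12} using one
recursive procedure and the suffix array of one string.
The procedure expands each variable once, and replaces each later occurrence
by its first and last $q-1$ characters. Two observations make up the proof.
First, these characters already stand at the two ends of what was written for
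the first occurrence. They can simply be copied, so no decompression structure
is required.
Second, a copied piece has length at most $2(q-1)$, so at most half of its
positions start a $q$-gram that stays inside the piece. Exactly $m$ positions
of the output are not of this kind. Hence the output has length at most $2m$,
and no trie is required.

Several ingredients are borrowed. The weighting of $q$-grams by rules, the
recurrence for prefixes and suffixes, and the counting by suffix array are
from~\cite{GBIT11}.
The recursion tree of our procedure is Rytter's partial parse
tree~\cite{Rytter03}, and the traversal in~\cite{BCG13} is the closest earlier
algorithm. Keeping only the characters near the phrase boundaries of a parse is
a standard idea for LZ77: see the filtered text of Ferrada et
al.~\cite{FGHP13} and the survey by Gagie and Puglisi~\cite{GP14}.
Bille et al.~\cite{BEGGP20} also build such a string by copying from itself,
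locating the sources with a mergeable dictionary.
Our contribution is to show that, for the parse given by an SLP, the two
observations above suffice for the full theorem.

\section{Preliminaries}
\subsection{Strings and Occurrences}
We write $|U|$ for the length of a string $U$, and $U[i:j]$ for its substring
from position $i$ to position $j$, counting from $1$.
The set of positions at which a string $P$ starts in $U$ is $\Occ(U,P)$.
As in~\cite{GBIT12}, we take $q\geq 2$, since single characters are easily
counted in $O(n)$ time. Throughout,
\[ k=q-1. \]
Let $\prefix(U)$ and $\suffix(U)$ be the prefix and the suffix of $U$ of
length $\min\{k,|U|\}$. The number of positions at which a $q$-gram starts in
$U$ is $s(U)=\max\{0,|U|-k\}$.

The only outside result we use is the linear time construction of suffix and
LCP arrays, in the following form. It is the standard tool for counting
$q$-grams in uncompressed text.

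\begin{lemma}[\cite{KSB06,KLAAP01}]\label{lem:names}
  Let $z$ be a string of length at most $M$ whose characters are integers
  bounded by a polynomial in $M$. In $O(M)$ time and space we can compute
  names $\gid(j)\in\{1,\ldots,M\}$ for $1\leq j\leq s(z)$, such that
  $\gid(j)=\gid(j')$ if and only if $z[j:j+k]=z[j':j'+k]$.
\end{lemma}
\begin{proof}
  Replace the characters by their ranks using radix sort. In linear time, sort
  the suffixes of $z$~\cite{KSB06} and find the length of the longest common
  prefix of each adjacent pair~\cite{KLAAP01}. Scan the sorted list and start
  a new name whenever this length is less than $q$. \qed
\end{proof}

\subsection{Straight Line Programs}
An \emph{SLP} $\mathcal{T}$ of size $n$ has variables $X_1,\ldots,X_n$ with one
rule each. The rule is either $X_i\rightarrow a$ for a character $a$, or
$X_i\rightarrow X_{\ell(i)}X_{r(i)}$ with $\ell(i),r(i)<i$.
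Let $B$ be the set of indices with a rule of the second kind.
The variable $X_i$ derives a string $\derive(X_i)$, whose length we denote by
$|X_i|$, and $T=\derive(X_n)$.
Unfolding the rules from $X_n$ gives the \emph{derivation tree}, whose leaves
we take to be the occurrences of variables $X_i$ with $i\notin B$.
Let $\VarOcc(X_i)$ be the number of its nodes labeled $X_i$.
We keep the conventions of~\cite{GBIT12}: every variable occurs in this tree,
and a machine word can hold a position of $T$.

The lengths $|X_i|$ are found in one pass by increasing $i$.
For $\VarOcc$, start with $1$ at $X_n$ and $0$ elsewhere, and for $i\in B$ in
decreasing order add $\VarOcc(X_i)$ to $\VarOcc(X_{\ell(i)})$ and to
$\VarOcc(X_{r(i)})$. Both passes take $O(n)$ time.

For $i\in B$, let
$t_i=\suffix(\derive(X_{\ell(i)}))\,\prefix(\derive(X_{r(i)}))$, and define
\[
  \dup(q,\mathcal{T})=\sum_{i\in B}(\VarOcc(X_i)-1)\,s(t_i),
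  \qquad m=|T|-\dup(q,\mathcal{T}).
\]
This is the definition in~\cite{GBIT12}, because $s(t_i)=|t_i|-(q-1)$ if
$|X_i|\geq q$, and $s(t_i)=0$ otherwise.
We assume an integer alphabet, that is, characters are integers bounded by a
polynomial in $m$.\footnote{The proof in~\cite{GBIT12} needs the same
assumption to apply~\cite{Shibuya03}. If no character has two rules, the
assumption can be dropped: use the index of the rule as the character.}

\begin{problem}[$q$-gram frequencies on SLP~\cite{GBIT12}]\label{prob}
  Given $\mathcal{T}$ and $q$, report for each distinct $q$-gram $P$ of $T$
  one position in $\Occ(T,P)$ together with the number $|\Occ(T,P)|$.
\end{problem}

If $|T|<q$, there is nothing to report and $m=|T|$. This case is detected in
$O(n)$ time, and $n<2m$ because the derivation tree has $2|T|-1$ nodes.
From now on, $|T|\geq q$.

\section{The Counting Identity of the $O(qn)$ Algorithm}
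We first reprove the identity behind~\cite{GBIT11}. We allow leaves to carry
whole strings, so that it will apply to our output as well as to $T$.

A \emph{parse tree} of a string $S$ is an ordered tree in which each internal
node has two children, and the leaves carry nonempty strings whose
concatenation is $S$. Let $\str(v)$ be the concatenation of the leaves in the
subtree of a node $v$. If $v$ has left child $u$ and right child $w$, let
$t(v)=\suffix(\str(u))\,\prefix(\str(w))$.

\begin{lemma}\label{lem:count}
  For every parse tree of $S$ and every $q$-gram $P$,
  \[
    |\Occ(S,P)|=\sum_{v\ \mathrm{internal}}|\Occ(t(v),P)|
               +\sum_{v\ \mathrm{leaf}}|\Occ(\str(v),P)|.
  \]
\end{lemma}
\begin{proof}
  An occurrence of $P$ in a concatenation $UV$ lies in $U$, lies in $V$, or
  meets both. If it meets both, it has at most $k$ characters on each side and
  thus lies in $\suffix(U)\prefix(V)$. Conversely, every occurrence in
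  $\suffix(U)\prefix(V)$ meets both parts, since each is shorter than $q$.
  Hence
  \[
    |\Occ(UV,P)|=|\Occ(U,P)|+|\Occ(V,P)|+|\Occ(\suffix(U)\prefix(V),P)|.
  \]
  Apply this equation at each internal node, starting from the root. \qed
\end{proof}

The derivation tree is a parse tree of $T$, and its leaves are too short to
contain a $q$-gram. Therefore
\begin{equation}\label{eq:freq}
  |\Occ(T,P)|=\sum_{i\in B}\VarOcc(X_i)\,|\Occ(t_i,P)|.
\end{equation}
Summing over all $P$ gives $|T|-k=\sum_{i\in B}\VarOcc(X_i)\,s(t_i)$.
Subtracting $\dup(q,\mathcal{T})$, and using $s(t_i)\leq k$ and $|B|<n$, we get
\begin{equation}\label{eq:m}
  m=k+\sum_{i\in B}s(t_i)\leq kn.
\end{equation}

\section{Simplified Algorithm}
In view of~(\ref{eq:freq}), it is enough to build a string $z$ of length
$O(m)$ that contains every $t_i$ at a known position.

\subsection{Abridged Decompression}
Let $\cut(U)=U$ if $|U|\leq 2k$, and $\cut(U)=\prefix(U)\,\suffix(U)$
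otherwise. In both cases $\cut(U)$ has length at most $2k$, and has the same
$\prefix$ and $\suffix$ as $U$.

We start with $z$ empty and every $\blk[i]$ undefined, and call $\Write(n,0)$
of Algorithm~\ref{algo:write}. Every call $\Write(i,p)$ satisfies
$\derive(X_i)=T[p+1:p+|X_i|]$. The argument $p$ and line~\ref{line:offsets}
serve only to record positions, and have no effect on $z$.

\begin{algorithm2e}[ht]
  \caption{$\Write(i,p)$}
  \label{algo:write}
  \If{$\blk[i]$ is defined}{
    append $\cut(z[b:e])$ to $z$, where $[b:e]=\blk[i]$\label{line:copy}\;
    \Return\;
  }
  $b\leftarrow |z|+1$\tcp*[l]{local to this call}
  \eIf{the rule of $X_i$ is $X_i\rightarrow a$}{
    append $a$ to $z$\label{line:char}\;
  }{
    $\Write(\ell(i),\,p)$\;
    $\alpha_i\leftarrow |z|-\min\{k,|X_{\ell(i)}|\}$;\quad
    $\beta_i\leftarrow p+|X_{\ell(i)}|-\min\{k,|X_{\ell(i)}|\}$\label{line:offsets}\;
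    $\Write(r(i),\,p+|X_{\ell(i)}|)$\;
  }
  $\blk[i]\leftarrow[b:|z|]$\;
\end{algorithm2e}

Indices decrease along nested calls, so the first call on $i$ returns before
any other call on $i$ begins. All later calls on $i$ therefore take
line~\ref{line:copy}. Every index does receive a call, since every variable is
reachable from $X_n$. Thus the \emph{call tree} has exactly one internal node
$v_i$ for each $i\in B$, namely the first call on $i$.
Each of its leaves appends between $1$ and $2k$ characters.
So the call tree is a parse tree of $z$, in which $\str(v)$ is the string
appended during the call $v$.

\begin{lemma}\label{lem:ends}
  For every $i\in B$ we have $t(v_i)=t_i$. This string occurs at position
  $\alpha_i+1$ of $z$ and at position $\beta_i+1$ of $T$.
\end{lemma}
\begin{proof}
  We claim that the string appended during any call on any index $j$ has the
  same $\prefix$ and $\suffix$ as $\derive(X_j)$. We use induction on the order
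  in which the calls return. For line~\ref{line:char} the claim is trivial.
  For line~\ref{line:copy}, it holds for $z[b:e]$ by induction, and $\cut$
  preserves it. For an internal node it follows from the claim for the two
  children, because
  \[
    \prefix(UV)=\prefix\bigl(\prefix(U)\prefix(V)\bigr)
    \quad\text{and}\quad
    \suffix(UV)=\suffix\bigl(\suffix(U)\suffix(V)\bigr).
  \]
  The claim for the two children of $v_i$ gives $t(v_i)=t_i$.
  The left part of this string has length $\min\{k,|X_{\ell(i)}|\}$.
  When line~\ref{line:offsets} is executed, that part ends at position $|z|$
  of $z$ and at position $p+|X_{\ell(i)}|$ of $T$, which gives the stated
  positions. \qed
\end{proof}

\begin{lemma}\label{lem:size}
  The string $z$ has length at most $2m$ and can be built in $O(m)$ time and
  space. Moreover, $n<4m$.
\end{lemma}
\begin{proof}
  A string $U$ of length at most $2k$ satisfies $s(U)\leq |U|/2$.
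  Apply Lemma~\ref{lem:count} to the call tree and sum over all $P$.
  By Lemma~\ref{lem:ends} and~(\ref{eq:m}),
  \[
    |z|\;\leq\;k+s(z)
    \;=\;k+\sum_{i\in B}s(t_i)+\sum_{v\ \mathrm{leaf}}s(\str(v))
    \;\leq\;m+\frac{|z|}{2}.
  \]
  Hence $|z|\leq 2m$. The call tree has at most $|z|$ leaves, so there are
  fewer than $4m$ calls. In particular $n<4m$, and the $O(n)$ preprocessing
  is within the bound.
  We compute $m$ from the lengths $|X_i|$ by~(\ref{eq:m}) and keep $z$ in an
  array of size $2m$. Line~\ref{line:copy} reads only the characters that it
  appends. The cost is thus constant per call and constant per character
  of~$z$. \qed
\end{proof}

\subsection{Weighted $q$-gram Frequencies Over a String}
It remains to evaluate~(\ref{eq:freq}) on $z$.

\begin{theorem}[Goto et al.~\cite{GBIT12}]
  Problem~\ref{prob} has a deterministic algorithm whose time and space are
  $O(\min\{qn,\,|T|-\dup(q,\mathcal{T})\})$.
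\end{theorem}
\begin{proof}
  Build $z$, and name its $q$-grams by Lemma~\ref{lem:names} with $M=2m$.
  Give each name $g$ a counter $c[g]=0$.
  For each $i\in B$ and each $d=1,\ldots,s(t_i)$, set
  \[
    g\leftarrow\gid(\alpha_i+d),\qquad
    c[g]\leftarrow c[g]+\VarOcc(X_i),\qquad
    \mathit{pos}[g]\leftarrow\beta_i+d.
  \]
  Then report $(\mathit{pos}[g],c[g])$ for every $g$ with $c[g]>0$.

  By Lemma~\ref{lem:ends}, $\gid(\alpha_i+d)$ names the $q$-gram at position
  $d$ of $t_i$, and this $q$-gram occurs at position $\beta_i+d$ of $T$.
  So if $g$ names $P$, the final value of $c[g]$ is the right-hand side
  of~(\ref{eq:freq}), which is $|\Occ(T,P)|$.
  In particular, a $q$-gram of $z$ that is absent from $T$ is not reported.
  By~(\ref{eq:freq}) again, every $q$-gram of $T$ occurs in some $t_i$, so it
  has a name and is reported exactly once.

  By~(\ref{eq:m}) there are $m-k$ updates. With Lemmas~\ref{lem:names}
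  and~\ref{lem:size}, the total time and space are $O(m)$, and
  $m=\min\{qn,\,|T|-\dup(q,\mathcal{T})\}$ by~(\ref{eq:m}). \qed
\end{proof}

If we store $\alpha_i+d$ along with $\beta_i+d$, any reported $q$-gram can be
spelled out from $z$ in $O(q)$ time, as with the output of~\cite{GBIT12}.

\section{Examples}
We report no experiments, but illustrate the size of $z$ on two SLPs.
The first is the example of~\cite{GBIT12}:
\begin{gather*}
  X_1\rightarrow\mathtt{a},\quad X_2\rightarrow\mathtt{b},\quad
  X_3\rightarrow X_1X_2,\quad X_4\rightarrow X_1X_3,\\
  X_5\rightarrow X_3X_4,\quad X_6\rightarrow X_4X_5,\quad
  X_7\rightarrow X_6X_5,
\end{gather*}
with $T=\mathtt{aababaababaab}$. For $q=3$ we have $m=9$, and the leaves of
the call tree give
\[
  z=\mathtt{a}\cdot\mathtt{a}\cdot\mathtt{b}\cdot\mathtt{ab}\cdot
    \mathtt{aab}\cdot\mathtt{abab}.
\]
The last piece is $\cut(\mathtt{abaab})$, written for the second occurrence of
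$X_5$. The strings $t_4=\mathtt{aab}$, $t_5=\mathtt{abaa}$,
$t_6=\mathtt{abab}$ and $t_7=\mathtt{abab}$ start at positions $1,4,2,7$ of $z$
and have weights $3,2,1,1$. The counters of
$\mathtt{aab},\mathtt{aba},\mathtt{baa},\mathtt{bab}$ end at $3,4,2,2$,
which are their frequencies in $T$.

The second SLP is $X_1\rightarrow\mathtt{a}$ and
$X_i\rightarrow X_{i-1}X_{i-1}$ for $2\leq i\leq n$. For $q=2$ it has $m=n$ and
$|z|=2n-2$, so the factor $2$ in Lemma~\ref{lem:size} cannot be lowered.
This factor is the price of using a string in place of the trie
of~\cite{GBIT12}, which has exactly $m$ edges.

\end{document}
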